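\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The three obstructions to uniformity]{Gromov hyperbolicity and the three obstructions to uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herron, Shanmugalingam and Xie asked whether a Gromov hyperbolic domain in a proper quasiconvex space must be uniform if its Gromov boundary is naturally quasim\"obius to its metric boundary. Zhou recently found a counterexample, and gave positive answers under hypotheses on the interior. We determine exactly which of these domains are uniform: there are three obstructions, and each can occur without the other two. One of them occurs for a half-plane in a real-analytic Riemannian plane, so assuming rough starlikeness and a uniformly perfect boundary does not repair the question.

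In doubling spaces these assumptions do repair it. A doubling, locally compact, locally quasiconvex space with uniformly perfect boundary is uniform if and only if it is Gromov hyperbolic and roughly starlike and its natural boundary map is quasim\"obius. Among compact doubling spaces, the uniformly perfect ones are the only boundaries for which this criterion is valid.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Gromov hyperbolicity}
Gromov hyperbolicity \cite{Gr} expresses negative curvature on a large scale in purely metric terms. A hyperbolic space has a boundary at infinity, and quasi-isometries of geodesic hyperbolic spaces induce quasim\"obius maps of the boundaries. Under mild hypotheses, a quasim\"obius boundary map is in turn induced by some quasi-isometry \cite{Pa,BS,BuSc}. This paper concerns a rigid form of that converse. The map between the interiors is prescribed, and the problem is whether good boundary values force it to be a quasi-isometry.

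\subsection{Uniformity}
Uniform domains go back to Martio and Sarvas \cite{MS} and to Jones \cite{Jo}. Let $X$ be an incomplete metric space with completion $\overline X$ and distance $|x-y|$. Put $\partial X=\overline X\setminus X$ and $d(x)=\dist(x,\partial X)$. The quasihyperbolic metric and the distance ratio metric are
\[
k(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)},\qquad
j(x,y)=\log\Big(1+\frac{|x-y|}{d(x)\wedge d(y)}\Big),
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$. Always $j\le k$, and uniformity amounts to a linear bound for $k$ in terms of $j$ \cite{GO,BH}. Bonk, Heinonen and Koskela \cite{BHK} showed that $(X,k)$ is Gromov hyperbolic when $X$ is uniform.

We call $X$ \emph{admissible} if it is incomplete, locally compact, rectifiably connected and locally quasiconvex. It may be bounded or unbounded. This is the setting of \cite{Zh}. It includes every \emph{domain} (rectifiably connected open set with nonempty boundary) in a proper quasiconvex space.

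\subsection{Uniformity from Gromov hyperbolicity}
Let $\partial X'$ be $\partial X$ if $X$ is bounded and $\partial X\cup\{\infty\}$ otherwise. Suppose that $(X,k)$ is hyperbolic, with Gromov boundary $\partial_k^*X$. If the identity of $X$ extends continuously to a map $X\cup\partial_k^*X\to X\cup\partial X'$, its boundary part is called the \emph{natural map}. Uniform spaces have the following property.
\begin{itemize}
\item[(H)] $(X,k)$ is $\delta$-hyperbolic, and the natural map $\partial_k^*X\to\partial X'$ exists and is a $\theta$-quasim\"obius homeomorphism with respect to a visual metric.
\end{itemize}
Conversely, (H) implies uniformity for bounded Euclidean domains \cite{BHK}, for domains in Banach spaces \cite{Va}, and for domains in proper, quasiconvex, annular quasiconvex spaces \cite{HSX}.

\begin{ques}[{\cite[Question 11.1]{HSX}}]\label{q}
Is every domain with property (H) in a proper quasiconvex space uniform?
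\end{ques}

Zhou \cite{Zh} showed that the answer is no, using a comb that has two boundary points and is not roughly starlike. Zhou also proved that a roughly starlike space is uniform if the natural map is \emph{relatively} quasisymmetric, a condition on the whole Gromov closure that involves all interior points. This leaves open whether (H) suffices once the defect of the comb is excluded and, if not, what else can go wrong.

Fix $M\ge4$. For $a\in\partial X$ and $r>0$, call $(a,r)$ a \emph{gap} if no $b\in\partial X$ satisfies $r/M<|a-b|<Mr$. Adapting a term from \cite{BHK}, call $x\in X$ an \emph{annulus point} if $(a,|x-a|)$ is a gap for some $a\in\partial X$. We consider three conditions.
\begin{itemize}
\item[(S)] There is $K$ such that every point that is not an annulus point lies within $k$-distance $K$ of a geodesic line of $(X,k)$.
\item[(A)] There is an increasing $\psi:[0,\infty)\to[0,\infty)$ such that $k(x,y)\le\psi(j(x,y))$ whenever $x$ is an annulus point and $y\in X$.
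\item[(P)] For each $T>0$ there is $N=N(T)\ge1$ such that a set of $j$-diameter at most $T$ contains at most $N$ points with mutual $k$-distances greater than $N$.
\end{itemize}
We call $X$ \emph{roughly starlike} if all of its points lie within a fixed $k$-distance of geodesic lines. This implies (S). If $\partial_k^*X$ has at least two points, it agrees with the usual notions of rough starlikeness, up to the value of the constant.

Our first result shows that each of the three conditions can fail alone.

\begin{thm}\label{thm-1}
For each of {\rm(S)}, {\rm(A)}, {\rm(P)} there is a non-uniform domain $X$ in a proper geodesic space $Y$ that violates this condition and satisfies {\rm(H)} and the other two. For {\rm(S)} and {\rm(A)}, the space $Y$ is doubling. For {\rm(P)}, the domain is roughly starlike and has uniformly perfect boundary. In this case one can take either $Y$ compact and the natural map bilipschitz, or $Y$ a real-analytic Riemannian plane and $X$ a half-plane with $\partial X$ isometric to $\R$.
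\end{thm}

Our main result is that there is no other obstruction. To cover all admissible spaces we add a descent condition, which is automatic in the setting of Question \ref{q}.
\begin{itemize}
\item[(D)] There is $c_0$ such that for each $x\in X$ some $y\in X$ satisfies $d(y)\le d(x)/2$ and $k(x,y)\le c_0$.
\end{itemize}

\begin{thm}\label{thm-2}
Let $X$ be admissible.
\begin{enumerate}
\item $X$ is uniform if and only if it satisfies {\rm(H)}, {\rm(S)}, {\rm(A)}, {\rm(P)} and {\rm(D)}.
\item If $X$ is a domain in a proper quasiconvex space, then it is uniform if and only if it satisfies {\rm(H)}, {\rm(S)}, {\rm(A)} and {\rm(P)}.
\item If $X$ is doubling, then it is uniform if and only if it satisfies {\rm(H)}, {\rm(S)} and {\rm(A)}.
\end{enumerate}
The uniformity constant and the parameters of the listed conditions depend only on each other, on $M$, on the (local) quasiconvexity constants and, in {\rm(3)}, on the doubling constant.
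\end{thm}

By Theorem \ref{thm-1}, no condition after (H) can be deleted from (2) or (3). The same proof gives the following result. Its case (2) contains the theorem of \cite{HSX}, and its case (3) contains the sufficiency in Zhou's two theorems on relative quasisymmetry.

\begin{cor}\label{cor}
An admissible space $X$ with property {\rm(H)} is uniform, quantitatively, in each of the following cases.
\begin{enumerate}
\item $X$ is doubling or satisfies {\rm(D)}, and $k\le\psi(j)$ on $X\times X$ for some increasing $\psi$.
\item $X$ is a domain in a proper quasiconvex space that is annular quasiconvex at the points of $\partial X$, with a uniform constant.
\item The rough starlikeness and relative quasisymmetry hypotheses of \cite{Zh} hold.
\end{enumerate}
\end{cor}

\begin{rem}
We do not know whether (D) can be deleted from Theorem \ref{thm-2}(1). The issue arises only for spaces that are neither doubling nor domains in a proper quasiconvex space.
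\end{rem}

\subsection{Uniformity and uniformly perfect boundaries}
For uniformly perfect boundaries, Zhou \cite{Zh} gave a second criterion, which combines boundary quasisymmetry with Teichm\"uller's displacement property. In doubling spaces, neither that property nor relative quasisymmetry is needed.

\begin{thm}\label{thm-3}
Let $X$ be admissible and doubling, and let $\partial X$ be $C$-uniformly perfect. Assume that $\diam X\le C\diam\partial X$, which for unbounded $X$ means that $\partial X$ is unbounded. Then $X$ is uniform if and only if it is roughly starlike and satisfies {\rm(H)}. The equivalence is quantitative.
\end{thm}

No ambient space is assumed here, and even the quasiconvexity of $X$ is part of the conclusion. By Theorem \ref{thm-1}, neither doubling nor rough starlikeness can be omitted. Uniform perfectness is needed for every individual boundary.

\begin{thm}\label{thm-4}
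Let $Z$ be a compact doubling metric space with at least two points. The following are equivalent.
\begin{enumerate}
\item $Z$ is uniformly perfect.
\item Every bounded, doubling, roughly starlike admissible space that satisfies {\rm(H)} and has boundary bilipschitz to $Z$ is uniform.
\end{enumerate}
\end{thm}

\begin{rem}
The use of annulus points, and of quasigeodesics that run from a point to the boundary, comes from \cite{BHK,Va,HSX}. Passing from boundary triples to centers of ideal triangles is a classical device; see \cite{Pa}. The new step is Proposition \ref{center}, which locates these centers by counting the nodes of a binary tree. Its doubling case is in the spirit of modulus arguments such as those in \cite{BKR}. Guo, Huang and Wang \cite{GHW} recently replaced annular quasiconvexity by doubling in a different problem, the characterization of hyperbolicity by ball separation in length spaces. We do not use their results.
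\end{rem}

\subsection{Overview of the paper}
Sections 2 and 3 collect background, and Section 3 ends with the proof of Theorem \ref{thm-1}. Section 4 studies centers of boundary triples. Theorem \ref{thm-2} and Corollary \ref{cor} are proved in Section 5, and Theorems \ref{thm-3} and \ref{thm-4} in Section 6.

\section{Preliminaries}

\subsection{Notation}
We write $s\wedge t$ and $s\vee t$ for the minimum and maximum, and $B(a,r)$, $\overline B(a,r)$ for open and closed balls. The letter $C$ denotes a constant that depends only on the parameters in the hypotheses and may change from line to line. Further dependence is shown as in $C(T)$. We write $s\asymp t$ if $t/C\le s\le Ct$.

\subsection{Metric geometry}
A space is \emph{$Q$-quasiconvex} if any two points $y,z$ are joined by a curve of length at most $Q|y-z|$. An incomplete space $X$ is \emph{locally $(\lambda,Q)$-quasiconvex} if such a curve exists in $X$ whenever $y,z\in B(x,\lambda d(x))\cap X$ for some $x\in X$. It is \emph{$A$-uniform} if any $x,y\in X$ are joined by an arc $\gamma$ with $\ell(\gamma)\le A|x-y|$ and $\ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le A\,d(z)$ for all $z\in\gamma$.

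A space is \emph{doubling} if there are $C,\alpha\ge1$ such that, for $0<s\le r$, a ball of radius $r$ contains at most $C(r/s)^\alpha$ points with mutual distances at least $s$. A space $Z$ with at least two points is \emph{$C$-uniformly perfect} if $B(a,r)\setminus B(a,r/C)\neq\emptyset$ whenever $B(a,r)\ne Z$. A space $Y$ is \emph{$Q$-annular quasiconvex at $a$} if, for all $s>0$, any two points at distance $s$ from $a$ are joined by a curve of length at most $Qs$ that misses $B(a,s/Q)$.

Let $X$ be admissible. Then $(X,k)$ is proper and geodesic \cite[Proposition 2.8]{BHK}, and
\begin{equation}\label{jk}
|x-y|\vee d(x)\vee d(y)\le e^{j(x,y)}\big(d(x)\wedge d(y)\big),\qquad j(x,y)\le k(x,y).
\end{equation}
With $\lambda_0=(\lambda/2)\wedge(1/2Q)$, local quasiconvexity gives
\begin{equation}\label{loc}
k(x,y)\le1\quad\text{whenever }|x-y|\le\lambda_0d(x).
\end{equation}
Since $X$ is connected, for $a\in\partial X$ we have
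\begin{equation}\label{sphere}
\{x\in X:|x-a|=s\}\neq\emptyset\quad\text{whenever }0<3s\le\diam X.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{BH}}]\label{GO}
An admissible space is $A$-uniform if and only if $k\le A_1j+A_2$. The constants depend only on each other and on $\lambda,Q$.
\end{thm}

Let $a\in\partial X$, $r>0$ and $L\ge1$. We call $x\in X$ an \emph{$L$-point at $(a,r)$} if
\[
|x-a|\le Lr\quad\text{and}\quad d(x)\ge r/L.
\]
Two $L$-points at $(a,r)$ have $j$-distance at most $\log(1+2L^2)$. By \eqref{jk}, a point within $k$-distance $T$ of an $L$-point at $(a,r)$ is a $2Le^T$-point at $(a,r)$. If $(a,r)$ is a gap, then every $x\in X$ with $|x-a|=r$ is a $2$-point at $(a,r)$.

\begin{lem}\label{auto}
A domain in a proper $Q$-quasiconvex space is admissible and satisfies {\rm(D)} with $c_0=2Q$. A doubling admissible space satisfies {\rm(P)}.
\end{lem}

\begin{proof}
A curve that starts in a domain $X$ and misses $\partial X$ stays in $X$. Hence $X$ is locally $(1/(2Q+2),Q)$-quasiconvex, and so admissible. Join $x$ to a nearest boundary point by a curve of length at most $Qd(x)$, and let $y$ be its first point with $d(y)=d(x)/2$. Then $k(x,y)\le2Q$.

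A set of $j$-diameter at most $T$ that contains $x$ lies in $\overline B(x,e^Td(x))$. By \eqref{jk} and \eqref{loc}, two of its points with $k$-distance greater than $1$ are at least $\lambda_0e^{-T}d(x)$ apart. Doubling bounds the number of such points.
\end{proof}

\subsection{Mappings on metric spaces}
The cross ratio of four distinct points is
\[
\tau(\xi_1,\xi_2,\xi_3,\xi_4)=\frac{|\xi_1-\xi_3|\,|\xi_2-\xi_4|}{|\xi_1-\xi_2|\,|\xi_3-\xi_4|},
\]
where factors containing $\infty$ are deleted. Given a homeomorphism $\theta$ of $[0,\infty)$, a homeomorphism $f$ is \emph{$\theta$-quasim\"obius} if $\tau(f(E))\le\theta(\tau(E))$ for all quadruples $E$. Its inverse is then quasim\"obius, quantitatively.

\section{Gromov hyperbolic spaces}

\subsection{Gromov products and centers}
Let $X$ be admissible and $(X,k)$ be $\delta$-hyperbolic. Let $(x|y)_p=\frac12(k(x,p)+k(y,p)-k(x,y))$, extended to $\partial_k^*X$ as usual. A visual metric with parameter $\varepsilon$ is comparable to $e^{-\varepsilon(\cdot|\cdot)_w}$ for some $w\in X$; we count $\varepsilon$ and the comparison constant among the parameters of (H). A point $p$ is a \emph{$T$-center} of a triple of distinct points of $\partial_k^*X$ if their three Gromov products at $p$ are at most $T$. We use the following standard facts \cite{BrHa,BuSc,Va2}, in which $c_\delta$ depends only on $\delta$.
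\begin{itemize}
\item[(G1)] For $\xi,\zeta,\chi\in\partial_k^*X$ we have $(\xi|\zeta)_p\ge(\xi|\chi)_p\wedge(\chi|\zeta)_p-c_\delta$. Distinct $\xi,\zeta$ are joined by a geodesic line $[\xi,\zeta]$, and the $k$-distance from $p$ to any such line differs from $(\xi|\zeta)_p$ by at most $c_\delta$.
\item[(G2)] Each triple $t$ has a $c_\delta$-center; fix one and call it $m(t)$. Every $T$-center of $t$ is within $k$-distance $C(T)$ of $m(t)$.
\item[(G3)] If $|i-l|/L-L\le k(x_i,x_l)\le L|i-l|$ for all $i,l\in\mathbb Z$, then the two ends of $(x_i)$ converge to distinct points of $\partial_k^*X$. The sequence is within Hausdorff distance $C(L)$ of every geodesic line joining them.
\item[(G4)] If all three points of the triples $t_n$ converge to $\xi$, then $m(t_n)\to\xi$.
\item[(G5)] For distinct $\xi_1,\dots,\xi_4\in\partial_k^*X$, the number
\[
\Delta_p=(\xi_1|\xi_2)_p+(\xi_3|\xi_4)_p-(\xi_1|\xi_3)_p-(\xi_2|\xi_4)_p
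\]
changes by at most $c_\delta$ when $p$ is changed.
\end{itemize}

\subsection{Natural maps}
The next theorem is \cite[Theorem 3.6]{BHK} for bounded spaces. For the general case see \cite{HSX} and \cite[Section 5]{Zh}.

\begin{thm}\label{nec}
A locally compact $A$-uniform space satisfies {\rm(H)}, with parameters depending only on $A$.
\end{thm}

When (H) holds, we identify $\partial_k^*X$ with $\partial X'$. A sequence that converges to $\xi$ in the Gromov closure then converges to $\xi$ in $X\cup\partial X'$. By (G5), cross ratios in the visual metric are comparable to $e^{\varepsilon\Delta_p}$. Hence, for every $p\in X$ and every quadruple in $\partial X$,
\begin{equation}\label{QM}
\Delta_p\le T\ \Longrightarrow\ \tau\le C(T),\qquad\quad \tau\le T\ \Longrightarrow\ \Delta_p\le C(T).
\end{equation}

A sequence $(x_i)_{i\ge0}$ in $X$ is an \emph{$L$-descent to $a\in\partial X$} if, for $0\le i\le l$,
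\[
k(x_i,x_{i+1})\le L,\qquad |x_i-a|\le L\,d(x_i),\qquad d(x_l)\le L2^{i-l}d(x_i).
\]

\begin{lem}\label{line}
Assume {\rm(H)}. Let $(x_i)$ and $(y_i)$ be $L$-descents to distinct points $a$ and $b$, with $k(x_0,y_0)\le L$ and $d(x_0)\le L|a-b|$. Then their union is within $k$-Hausdorff distance $C(L)$ of every geodesic line $[a,b]$.
\end{lem}

\begin{proof}
By \eqref{jk}, $k(x_i,x_l)\ge|i-l|\log2-\log L$, and likewise for $(y_i)$. Put $u=d(x_i)\wedge d(y_l)$. Then $u\le C(L)2^{-(i\vee l)}|a-b|$, while
\[
|a-b|\le|x_i-y_l|+Ld(x_i)+Ld(y_l)\le3Le^{k(x_i,y_l)}u .
\]
So $k(x_i,y_l)\ge\frac12(i+l)\log2-C(L)$. Thus (G3) applies to $\dots,x_1,x_0,y_0,y_1,\dots$. The ends of this sequence are $a$ and $b$, because these are its limits in $\overline X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}
Let $\mathbb H=\{(u,v)\in\R^2:v>0\}$, and identify its boundary with $\R$. In all four examples, non-uniformity follows from Theorem \ref{GO}, since we exhibit pairs with $j$ bounded and $k$ unbounded.

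\begin{exam}[Failure of (P) in a Riemannian plane]
Let $Y$ be $\R^2$ with the length element $(1+v^2)\sqrt{du^2+dv^2}$, and let $X=\mathbb H$. The distance of $Y$ is at least the Euclidean one and agrees with it on $\R$. So $Y$ is proper and geodesic, and $\partial X$ is isometric to $\R$. Since $d(u,v)=v+v^3/3$, the Euclidean density of $k$ is
\[
\frac{1+v^2}{v+v^3/3}\in\Big[\frac1v,\frac3v\Big].
\]
Thus $k$ is bilipschitz to the hyperbolic metric of $\mathbb H$. It follows that (H) holds and that $X$ is roughly starlike. There are no annulus points, so (A) holds.

For $n\in\mathbb N$, consider the points $(ln^2,n)$ with $l=0,\dots,n$. They have the same boundary distance $h\ge n^3/3$. Travelling along $\R$, we see that their mutual distances are at most $2h+n^3\le5h$. So they form a set of $j$-diameter at most $\log6$. Their mutual hyperbolic distances, and hence their $k$-distances, are at least $\log(1+n)$. Thus (P) fails.
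\end{exam}

\begin{exam}[Failure of (P) in a compact space]
Let $T_1$ and $T_2$ be rooted binary trees whose edges from level $n-1$ to level $n$ have lengths $2^{-n}$ and $4^{-n}$, respectively. Glue their completions along their Cantor sets of ends to obtain a compact geodesic space $Y$. Let $X=T_1$, with root $o$. Every edge of $X$ has $k$-length $\log2$, so $(X,k)$ is a roughly starlike tree. The obvious map $\overline T_1\to\overline T_2$ is $1$-Lipschitz. Hence two ends that separate at level $n$ satisfy
\[
|\xi-\zeta|=\tfrac23\,4^{-n}=\tfrac23\,e^{-2(\xi|\zeta)_o}.
\]
So the natural map is bilipschitz for the visual parameter $2$, the boundary is uniformly perfect, and there are no annulus points.

The vertices of level $4n$ below a fixed vertex of level $2n$ have boundary distance $16^{-n}$ and mutual distances at most $3\cdot16^{-n}$. Choose one of them below each intermediate vertex of level $3n$. This gives $2^n$ points with mutual $k$-distances at least $2n\log2$. Thus (P) fails.
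\end{exam}

In the next two examples, $Y$ is the Euclidean plane with arcs $J_n$, $n\ge1$, attached. It carries the length metric, and $p_n=(2^n,1)$. The arc $J_n$ has length at most $n+2$ and distance at least $2^n$ from all later arcs. So a ball of radius $r$ meets at most eight arcs longer than $r/10$. Hence $Y$ is proper, geodesic and doubling, and (P) holds by Lemma \ref{auto}.

\begin{exam}[Failure of (S)]
This is a variant of the comb in \cite{Zh}. Let $J_n$ have length $n$ and be attached by one end at $p_n$. Put $X=\mathbb H\cup\bigcup_nJ_n$. Then $(X,k)$ is the hyperbolic plane with segments of length $\log(1+n)$ attached at the points $p_n$, and $\partial X=\R$. So (H) holds, and there are no annulus points. The tip of $J_n$ has $k$-distance $\log(1+n)$ from $\mathbb H$, which contains all geodesic lines. Thus (S) fails. The tip and the point $(2^n,n+1)$ have $j\le\log3$ and $k=2\log(1+n)$.
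\end{exam}

\begin{exam}[Failure of (A)]
Let $J_n$ have length $n+2$ and join $p_n$ to $q_n=(2^n,-1)$. Put $X=\mathbb H\cup\bigcup_n(J_n\setminus\{q_n\})$. Then $\partial X=\R\cup\{q_1,q_2,\dots\}$, with the Euclidean metric. The space $(X,k)$ is the hyperbolic plane with a ray attached at each $p_n$, so it is hyperbolic and roughly starlike. The natural map exists and sends the end of the $n$-th ray to $q_n$.

For distinct $\xi,\zeta\in\partial X$, the maximum of $v$ on $[\xi,\zeta]\cap\mathbb H$ is comparable to $|\xi-\zeta|$. So a visual metric based at $\infty$ is comparable to a power of $|\xi-\zeta|$. Such a metric is quasim\"obius equivalent to the ordinary visual metrics \cite{BuSc}, and (H) follows.

Let $x_n\in J_n$ have distance $1/M$ from $q_n$. It is an annulus point, and $j(x_n,p_n)\le\log(1+3M)$. But $k(x_n,p_n)\ge\log(n+2)$, so (A) fails.
\end{exam}

This proves Theorem \ref{thm-1}. \qed

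\section{Boundary triples and their centers}

Throughout this section, $X$ is admissible and satisfies (H).

\subsection{Triples}
An \emph{$L$-triple at $(a,r)$} consists of three points of $\partial X\cap\overline B(a,Lr)$ with mutual distances at least $r/L$.

\begin{lem}\label{triples}
Let $t$ be an $L$-triple at $(a,r)$, and let $t'$ be an $L$-triple at $(a',r')$.
\begin{enumerate}
\item If $(a',r')=(a,r)$, then $k(m(t),m(t'))\le C(L)$.
\item If $k(m(t),m(t'))\le T$, then $|a-a'|+r+r'\le C(L,T)\,(r\wedge r')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) First let $t=(a_1,a_2,u)$ and $t'=(a_1,a_2,v)$ be $2L$-triples at $(a,r)$ with $u\ne v$, and put $p=m(t)$. The quadruples $(a_1,v,u,a_2)$ and $(a_1,u,v,a_2)$ have cross ratios at most $64L^4$. Since $(a_1|u)_p$ and $(a_2|u)_p$ lie in $[0,c_\delta]$, \eqref{QM} gives
\[
|(a_1|v)_p-(a_2|v)_p|\le C(L).
\]
By (G1), the smaller of these two products is at most $2c_\delta$. So $p$ is a $C(L)$-center of $t'$, and (G2) applies.

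Now let $t=(a_1,a_2,a_3)$ and $t'$ be as in (1). An open ball of radius $r/2L$ contains at most one point of $t'$. So we can label $t'=(b_1,b_2,b_3)$ in such a way that $(a_1,a_2,b_3)$ and $(a_1,b_2,b_3)$ are $2L$-triples at $(a,r)$. Apply the first case three times.

(2) We may assume that $r'\le r$. Put $D=|a-a'|+r$. It suffices to bound $D/r'$, so suppose that $D\ge12L^3r'$. Two points $a_1,a_2$ of $t$ have distance at least $r/2L$ from $a'$. Therefore
\[
|a_i-a'|\ge\frac r{2L}\vee(|a-a'|-Lr)\ge\frac D{6L^2},\qquad i=1,2.
\]
For two points $b_1,b_2$ of $t'$ we get $|a_i-b_i|\ge D/12L^2$. The four points are distinct, and
\[
\tau(a_1,a_2,b_1,b_2)\ge\frac{D}{576L^6r'} .
\]
On the other hand, at $p=m(t)$ this quadruple has $\Delta_p\le(a_1|a_2)_p+(b_1|b_2)_p\le T+2c_\delta$. Now use \eqref{QM}.
\end{proof}

\begin{lem}\label{alt}
Let $a\in\partial X$ and $s>0$. Either there is an $M^4$-triple at $(a,s)$, or one of $(a,s)$ and $(a,s/M^3)$ is a gap.
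\end{lem}

\begin{proof}
If neither is a gap, choose $b,b'\in\partial X$ with $s/M<|a-b|<Ms$ and $s/M^4<|a-b'|<s/M^2$. Then $(a,b,b')$ is the required triple.
\end{proof}

\subsection{Descents}
Assume (D), and put $c_1=e^{c_0}$. Iterating (D) from $x_0=x$ gives points with $d(x_{i+1})\le d(x_i)/2$ and $k(x_i,x_{i+1})\le c_0$. By \eqref{jk}, $|x_i-x_{i+1}|\le c_1d(x_{i+1})$. Hence $(x_i)$ converges to a point $\bar x\in\partial X$ and is a $c_1$-descent to $\bar x$. We fix one such descent for each $x$. In particular $|x-\bar x|\le c_1d(x)$.

\begin{lem}\label{dich}
Assume {\rm(D)}. For $v\in X$ and $R\ge1$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a set $E\subset\partial X$ of at most two points such that $\dist(z,E)\le2c_1d(z)$ whenever $k(z,v)\le R$.
\item[(ii)] There is a $C(R)$-triple $t$ at $(\bar v,d(v))$ with $k(v,m(t))\le C(R)$.
\end{enumerate}
\end{lem}

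\begin{proof}
Put $s=e^{-R}d(v)$. If $k(z,v)\le R$, then $s\le d(z)\le e^{2R}s$ and $|\bar z-\bar v|\le3c_1e^Rd(v)$. Consider the set of these points $\bar z$.

If it has no three points with mutual distances at least $s$, then it lies within distance $s$ of a subset $E$ with at most two points. This gives $\dist(z,E)\le c_1d(z)+s$, and (i) holds.

Otherwise let $t=(\bar x,\bar y,\bar z)$ be three such points. They form a $C(R)$-triple at $(\bar v,d(v))$. Lemma \ref{line} applies to any two of the descents from $x,y,z$. Hence $v$ is within $k$-distance $C(R)$ of each of the three lines joining points of $t$. Now (G1) and (G2) give (ii).
\end{proof}

\subsection{Location of the centers}

\begin{prop}\label{center}
Assume {\rm(A)}. Assume also that $X$ is doubling, or that it satisfies {\rm(P)} and {\rm(D)}. If $t$ is an $L$-triple at $(a,r)$, then $m(t)$ is a $C(L)$-point at $(a,r)$.
\end{prop}

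\begin{proof}
We may assume that $L\ge M^4$, and we let all constants depend on $L$. In the doubling case put $N=1$. In the other case put $T_0=\log(1+4ec_1)$ and $N=N(T_0)$. Let $C_0=C(L,N)$ be the constant in Lemma \ref{triples}(2), and set
\[
\kappa=\frac1{100L^2}\wedge\frac1{4LC_0},\qquad r_n=\kappa^nr.
\]

We build a rooted tree. A node $\nu$ of generation $n$ carries a point $a_\nu\in\partial X$, an $L$-triple $t_\nu$ at $(a_\nu,r_n)$, and the center $m_\nu=m(t_\nu)$. The root has generation $0$ and carries $a$ and $t$. Let $\nu$ have generation $n$. If there are $L$-triples at $(b,r_{n+1})$ for at least two points $b$ of $t_\nu$, choose two such points and a triple for each. They define the two children of $\nu$. Otherwise $\nu$ is a leaf.

Summing a geometric series, we see that for a node $\nu$ of generation $n$,
\begin{equation}\label{desc}
a_\mu\text{ and }t_\mu\text{ lie in }\overline B(a_\nu,2Lr_n)\text{ if }\mu\text{ is }\nu\text{ or a descendant of }\nu.
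\end{equation}

\begin{cl}\label{c1}
Distinct nodes $\nu,\mu$ of the same generation satisfy $k(m_\nu,m_\mu)>N$.
\end{cl}

Let $n$ be their generation, and let $l<n$ be that of their last common ancestor. By \eqref{desc},
\[
|a_\nu-a_\mu|\ge\frac{r_l}L-4Lr_{l+1}\ge\frac{r_l}{2L}\ge\frac{r_n}{2L\kappa}>C_0r_n .
\]
The claim follows from Lemma \ref{triples}(2).

\begin{cl}\label{c2}
There is a constant $B\ge1$ with the following properties. If $\mu$ is a child of $\nu$, then $k(m_\nu,m_\mu)\le B$. If $\nu$ is a leaf of generation $n$, then $m_\nu$ is a $B$-point at $(a_\nu,r_n)$.
\end{cl}

The first assertion follows from Lemma \ref{triples}(1), since $t_\nu$ and $t_\mu$ are $(L/\kappa)$-triples at $(a_\nu,r_n)$, where $n$ is the generation of $\nu$.

Now let $\nu$ be a leaf. By Lemma \ref{alt}, two points $b_1,b_2$ of $t_\nu$ have gaps $(b_i,s_i)$ with $r_{n+1}/M^3\le s_i\le r_{n+1}$. Let $S$ be the union of the two spheres $\{x\in X:|x-b_i|=s_i\}$. Its points are annulus points, and they are $C$-points at $(a_\nu,r_n)$. By (A), $S$ has $k$-diameter at most $C$. A line joining two points of $t_\nu$ has $b_1$ or $b_2$ as an endpoint. Since $s_i<r_n/L$, it meets $S$. So by (G1) every point of $S$ is a $C$-center of $t_\nu$, and (G2) proves the claim.

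\smallskip
We shall choose an integer $n_0\ge1$ that depends only on the data. Suppose that some leaf $\nu$ has generation at most $n_0$. By Claim \ref{c2} and \eqref{desc}, $m_\nu$ is a $C(n_0)$-point at $(a,r)$ within $k$-distance $Bn_0$ of $m(t)$, and we are done. So we assume that there is no such leaf.

\smallskip
\emph{Case 1: {\rm(P)} and {\rm(D)} hold.} Choose $n_0$ with $2^{n_0}>4(Bn_0+1)N$. Put $v=m(t)$ and $R=Bn_0$. The $2^{n_0}$ centers of generation $n_0$ lie within $k$-distance $R$ of $v$.

Suppose that (i) of Lemma \ref{dich} holds. Then these centers are covered by at most $2(2R+2)$ of the sets
\[
\{z\in X:\ |z-b|\le2c_1d(z),\ e^l\le d(z)/d(v)<e^{l+1}\},\qquad b\in E,\ l\in\mathbb Z.
\]
Each of these sets has $j$-diameter at most $T_0$. By (P) and Claim \ref{c1}, each contains at most $N$ of the centers. This contradicts the choice of $n_0$.

Hence (ii) holds, and Lemma \ref{triples}(2) gives $|a-\bar v|+r+d(v)\le C(r\wedge d(v))$. Since $|v-\bar v|\le c_1d(v)$, the point $v$ is a $C$-point at $(a,r)$.

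\smallskip
\emph{Case 2: $X$ is doubling}, with exponent $\alpha$. Put $\omega=2^{-1/(2\alpha)}$ and $\rho=r/10L$. Call a node $\nu$ of generation $n$ \emph{bad} if
\[
|m_\nu-a|\le4Lr\quad\text{and}\quad d(m_\nu)\ge\omega^nr.
\]
By Claim \ref{c1} and \eqref{loc}, the centers of the bad nodes of generation $n$ are at least $\lambda_0\omega^nr$ apart. So there are at most $C_1\omega^{-\alpha n}=C_12^{n/2}$ such nodes, for a constant $C_1$. Choose $n_0$ so large that
\[
C_1\sum_{n\ge n_0}2^{1-n/2}<1,\qquad B\kappa^{n_0}\le\frac1{20L},\qquad e^B\sum_{n\ge n_0}\omega^n\le\frac1{10L}.
\]

Let $\nu_1$ be a child of the root, and put $b=a_{\nu_1}$. Starting at $\nu_1$, pass repeatedly to one of the two children with probability $1/2$, stopping only at a leaf. A given node of generation $n$ is visited with probability at most $2^{1-n}$. By the first condition on $n_0$, some branch $\nu_1,\nu_2,\dots$ has no bad node of generation $n\ge n_0$. This branch is infinite or ends at a leaf. Put $z_n=m_{\nu_n}$.

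\begin{cl}\label{c3}
$|z_{n_0}-b|\le2\rho$.
\end{cl}

We first find $n_1\ge n_0$ with $|z_{n_1}-b|\le\rho$. By \eqref{desc}, all $a_{\nu_n}$ and $t_{\nu_n}$ lie in $\overline B(b,\rho/5)$. If the branch ends at a leaf, its generation is a suitable $n_1$, by Claim \ref{c2} and the second condition on $n_0$. If the branch is infinite, the triples $t_{\nu_n}$ converge to a point $\xi\in\partial X\cap\overline B(b,\rho/5)$. By (H) and (G4), $|z_n-\xi|\to0$, so any large $n_1$ is suitable.

Now let $n_0<n\le n_1$, and suppose that $|z_n-b|\le2\rho$. Then $|z_n-a|\le4Lr$. Since $\nu_n$ is not bad, $d(z_n)<\omega^nr$. By Claim \ref{c2} and \eqref{jk},
\[
|z_{n-1}-z_n|\le e^B\omega^nr .
\]
These bounds sum to at most $\rho$, by the third condition on $n_0$. Downward induction from $n_1$ therefore proves the claim.

The other child of the root gives points $b'$ and $z'_{n_0}$ in the same way. Since $|b-b'|\ge10\rho$, we have $|z_{n_0}-z'_{n_0}|\ge6\rho$. Also $k(z_{n_0},z'_{n_0})\le2Bn_0$, so \eqref{jk} yields $d(z_{n_0})\ge6\rho e^{-2Bn_0}$. Thus $z_{n_0}$ is a $C$-point at $(a,r)$. It is within $k$-distance $Bn_0$ of $m(t)$, which completes the proof.
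\end{proof}

\section{Uniformity from Gromov hyperbolicity}

\subsection{Proof of Theorem \ref{thm-2}: necessity}
Let $X$ be $A$-uniform. Theorem \ref{nec} gives (H), and Theorem \ref{GO} gives (A) and (P).

Let $a\in\partial X$ and $0<r\le\diam X$. By \eqref{sphere}, there are $y,z\in X$ with $|y-a|=r/12$ and $|z-a|=r/3$. A uniform arc from $y$ to $z$ has length between $r/4$ and $Ar/2$. So its midpoint $q(a,r)$ is an $8A$-point at $(a,r)$.

Given $x\in X$, choose $a\in\partial X$ with $r=|x-a|\le2d(x)$. The point $y=q(a,r/32A)$ satisfies $d(y)\le d(x)/2$ and $j(x,y)\le C$. By Theorem \ref{GO}, this proves (D).

If $x$ is not an annulus point, there is $b\in\partial X$ with $r/M<|a-b|<Mr$. Put $R=|a-b|$. By Theorem \ref{GO}, the sequences $q(a,2^{-i}R)$ and $q(b,2^{-i}R)$ satisfy the hypotheses of Lemma \ref{line} with $L=C$, and $k(x,q(a,R))\le C$. This proves (S).

\subsection{Proof of Theorem \ref{thm-2}: sufficiency}\label{suff}
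In all three parts, by Lemma \ref{auto}, we have (H), (S) and the hypotheses of Proposition \ref{center}.

For $a\in\partial X$ and $0<r\le\diam X$ we define a point $p(a,r)$. If there is an $M^4$-triple at $(a,r/3)$, let $p(a,r)$ be the center of one. Otherwise Lemma \ref{alt} gives a gap $(a,s)$ with $r/(3M^3)\le s\le r/3$. Using \eqref{sphere}, we then let $p(a,r)$ be an annulus point at distance $s$ from $a$. In the first case by Proposition \ref{center}, and in the second case directly,
\begin{equation}\label{cork}
p(a,r)\text{ is a $C$-point at }(a,r).
\end{equation}

If $r/2\le s\le r$ and $|a-b|\le r$, then $k(p(a,r),p(b,s))\le C$. Indeed, if both points were defined as centers, this is Lemma \ref{triples}(1). If one is an annulus point, it follows from \eqref{cork} and (A).

For arbitrary $(a,r)$ and $(b,s)$, put $R=r\vee s\vee|a-b|\le\diam X$. Move from $p(a,r)$ to $p(a,R)$, then to $p(b,R)$, and then to $p(b,s)$, changing the radius by a factor of at most $2$ in each step. This gives
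\begin{equation}\label{chain}
k(p(a,r),p(b,s))\le C+C\log\frac{r\vee s\vee|a-b|}{r\wedge s}.
\end{equation}

\begin{cl}\label{c4}
Every $x\in X$ is within $k$-distance $C$ of some $p(a,r)$.
\end{cl}

If $(a,|x-a|)$ is a gap, take $r=|x-a|$ and use \eqref{cork} and (A). If $x$ is not an annulus point, then by (S) it is within $k$-distance $K$ of a line $[a,b]$, and we may assume that $a\ne\infty$. If $b\ne\infty$, apply Lemma \ref{line} to the descents $p(a,2^{-i}|a-b|)$ and $p(b,2^{-i}|a-b|)$. If $b=\infty$, then $X$ is unbounded. By \eqref{jk}, \eqref{cork} and \eqref{chain}, (G3) applies to the sequence $p(a,2^i)$, $i\in\mathbb Z$, whose ends are $a$ and $\infty$. The claim follows.

\smallskip
Let $x,y\in X$, and choose $(a,r)$ and $(b,s)$ for them by Claim \ref{c4}. Then $x$ is a $C$-point at $(a,r)$, and $y$ is a $C$-point at $(b,s)$. By \eqref{jk},
\[
r\vee s\vee|a-b|\le C\big(|x-y|+d(x)+d(y)\big)\le Ce^{j(x,y)}(r\wedge s).
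\]
So \eqref{chain} gives $k(x,y)\le Cj(x,y)+C$. By Theorem \ref{GO}, $X$ is uniform. \qed

\subsection{Proof of Corollary \ref{cor}}
(1) The bound $k\le\psi(j)$ implies (A) and (P). In Subsection \ref{suff}, condition (S) was used only for Claim \ref{c4}. That claim now follows from \eqref{cork}, on choosing $a$ with $r=|x-a|\le2d(x)$.

\smallskip
(2) Let $Q$ bound both the quasiconvexity constant and the annular quasiconvexity constant. Since (D) holds, by (1) it suffices to show that $j(x,y)\le T$ implies $k(x,y)\le C(T)$. Put $r=d(x)\wedge d(y)$.

There is $C_2=C_2(T)$ such that, for any $a_1,a_2\in\partial X$, some curve of length at most $C_2r$ joins $x$ to $y$ in the ambient space and stays at distance at least $r/C_2$ from $\{a_1,a_2\}$. To see this, start with a quasiconvex curve. Replace the part between its first and last points in $\overline B(a_1,r)$, if any, by an annular detour. If $|a_1-a_2|\le r/2Q$, we are done. Otherwise do the same with $\overline B(a_2,r/8Q^2)$. The second detour lies within $r/4Q$ of $a_2$, so it stays at distance at least $r/4Q$ from $a_1$.

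Apply Lemma \ref{dich} to $x$ and to $y$, with $R=2c_1C_2^2+1$. Suppose that (i) holds for one of them, say $x$, and take the above curve for the set $E$. On any initial subcurve in $X$ of quasihyperbolic length at most $R$, we have $d\ge r/(2c_1C_2)$. So that length is in fact at most $R-1$. By continuity the whole curve lies in $X$, and $k(x,y)\le R$. If instead (ii) holds for both points, the two triples are $C(T)$-triples at $(\bar x,d(x))$. Then Lemma \ref{triples}(1) gives $k(x,y)\le C(T)$.

\smallskip
(3) We recall the hypotheses of \cite{Zh}. Let $\beta=k(w,\cdot)$ for some $w\in X$ if $X$ is bounded, and let $\beta$ be a Busemann function based at $\infty$ otherwise. Put $(x|y)_\beta=\frac12(\beta(x)+\beta(y)-k(x,y))$. Let $\sigma$ be a metric on $X\cup\partial X$ comparable to $e^{-\varepsilon(x|y)_\beta}$ for $x\ne y$. Each $x\in X$ is assumed to lie within $k$-distance $K$ of a geodesic from $w$ (respectively, from $\infty$) to a point $\xi_x\in\partial X$. Moreover, for a homeomorphism $\eta$ of $[0,\infty)$,
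\begin{equation}\label{rel}
\sigma(x,y)\le t\,\sigma(x,z)\quad\Longrightarrow\quad|x-y|\le\eta(t)|x-z|
\end{equation}
whenever $x\in\partial X$ or $y,z\in\partial X$.

The product $(\cdot|\cdot)_\beta$ satisfies the hyperbolicity inequality up to a constant \cite[Chapter 3]{BuSc}. For $x\in X$ and $\zeta\in\partial X$ we have $(x|\zeta)_\beta\le\beta(x)+C$, while $(x|\xi_x)_\beta\ge\beta(x)-C$. So \eqref{rel} gives $|x-\xi_x|\le Cd(x)$. Moving a distance $s$ along the geodesic towards $\xi_x$, we reach a point $y$ with $k(x,y)\le s+K$ and
\[
d(y)\le|y-\xi_x|\le C\eta(Ce^{-\varepsilon s})\,d(x).
\]
For large $s$ this is (D).

If $j(x,y)\le T$, then $|y-\xi_x|\le C(T)|x-\xi_x|$. By \eqref{rel}, $\sigma(y,\xi_x)\le C(T)\sigma(x,\xi_x)$. So $(y|\xi_x)_\beta\ge\beta(x)-C(T)$, and hence $(x|y)_\beta\ge\beta(x)-C(T)$. By symmetry, $(x|y)_\beta\ge\beta(y)-C(T)$. Adding these gives $k(x,y)\le C(T)$, and (1) applies. \qed

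\section{Uniform spaces with uniformly perfect boundaries}

\subsection{Proof of Theorem \ref{thm-3}}
Let $a\in\partial X$ and $0<r\le\diam X$. If $\partial X\not\subset B(a,r)$, there is $b\in\partial X$ with $r/C\le|a-b|<r$. Otherwise there is $b\in\partial X$ with $r/3C\le\frac13\diam\partial X\le|a-b|<r$. So for $M=4C$ there are no annulus points. Then (A) is void, and (S) is rough starlikeness. Apply Theorem \ref{thm-2}(3). \qed

\subsection{Proof of Theorem \ref{thm-4}}
Theorem \ref{thm-3} shows that (1) implies (2). Suppose now that $Z$ is not uniformly perfect, and rescale so that $\diam Z<1$.

Let $Z_0\subset Z_1\subset\cdots$ be maximal $2^{-n}$-separated subsets of $Z$. We use the uniformized hyperbolic filling $X_0$ of Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS}, with their parameters $\alpha=\tau=2$ and $\varepsilon=\log2$. It has the following properties.
\begin{itemize}
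\item $X_0$ is a locally finite metric graph with vertices $(z,n)$, $z\in Z_n$. The vertex $(z,n)$ is adjacent to $(z,n+1)$. Every neighbor $(y,l)$ of $(z,n)$ satisfies $|n-l|\le1$ and $|y-z|\le4\cdot2^{-n}$.
\item The length of an edge at $(z,n)$, and the boundary distance of each of its points, are comparable to $2^{-n}$.
\item $X_0$ is a bounded, doubling, uniform length space, and $\partial X_0$ is bilipschitz to $Z$.
\end{itemize}
Here doubling follows from the doubling measure that \cite{BBS} constructs from one on $Z$; the latter exists by \cite[Theorem 13.3]{He}. The space $X_0$ satisfies (H), and it is roughly starlike by \cite[Theorem 3.6]{BHK}.

For arbitrarily large $\Lambda$ there are $a\in Z$ and $R\le1$ with $B(a,R)=B(a,R/\Lambda)$. For all $n$ with $8R/\Lambda\le2^{-n}\le R/8$, this ball contains exactly one point $z$ of $Z_n$, the same for all such $n$. Except at the first and last of these levels, the vertex $(z,n)$ has degree two.

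We can therefore choose integers $n_i$, increasing as fast as we wish, and disjoint arcs $J_i\subset X_0$ with the following property. The arc $J_i$ consists of $2i+1$ edges, runs from level $n_i-i$ to level $n_i+i+1$, and has interior vertices of degree two. Let $e_i$ be its middle edge. Attach to $X_0$ a new edge $e_i'$ with the same endpoints as $e_i$ and with length $L_i=2^i\ell(e_i)$. This gives a length space $W$ that contains $X_0$ isometrically. Let $X$ be $W$ with the interiors of the edges $e_i$ removed, and give $X$ the \emph{restricted} metric.

We take $n_i$ to increase so fast that $L_i\to0$ and $\dist(e_i',e_l')\ge100L_l$ for $i<l$. Then a ball of radius $r$ meets at most one new edge longer than $r/10$. So $W$, and hence $X$, is doubling. Also $X$ is bounded, locally compact and rectifiably connected, and $\partial X=\partial X_0$.

Let $y,z\in X\cap B(x,\lambda d(x))$, and join them in $W$ by an arc of length at most $2|y-z|$. If this arc met the interior of some $e_i$, it would contain $e_i$. For small $\lambda$ this is impossible, because $\ell(e_i)$ is comparable to the boundary distance of $e_i$. So $X$ is locally quasiconvex, and hence admissible.

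Off the edges $e_i$ and $e_i'$, the quasihyperbolic length elements of $X$ and $X_0$ agree. On $e_i'$, the boundary distance is comparable to $\ell(e_i)$ plus the distance to the nearer endpoint. So the quasihyperbolic length of $e_i'$ is comparable to $i$. Thus $J_i$ in $X_0$ and $J_i'=(J_i\setminus e_i)\cup e_i'$ in $X$ both have quasihyperbolic length comparable to $i$.

Map each $J_i$ onto $J_i'$ proportionally to quasihyperbolic length, and use the identity elsewhere. This gives a homeomorphism $X_0\to X$ that is bilipschitz in the quasihyperbolic metrics. It moves the points of $J_i$ by at most $CL_i$ in $W$, and $L_i\to0$. Hence $X$ inherits (H) and rough starlikeness from $X_0$.

Finally, the endpoints of $e_i$ have bounded $j$-distance in $X$. A curve in $X$ that joins them either traverses $e_i'$ or passes through the ends of $J_i'$. So their $k$-distance is at least $i/C$. By Theorem \ref{GO}, $X$ is not uniform, and (2) fails. \qed

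\end{document}
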